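# Exact Solution and Borel Summability of the Infinite Φ³-Φ⁴ Hybrid-Matrix-Model up to Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Φ³-Φ⁴ Hybrid-Matrix-Model of Kanomata and Sako is an $N\times N$ cutoff of a scalar field theory on Moyal space. Its known solutions concern finite $N$ or formal power series. We remove the cutoff non-perturbatively in every spectral dimension $D\le4$, including the critical case of four-dimensional Moyal space, where the model is asymptotically free. With counterterms given in closed form, the field converges in law and with all moments, for every positive coupling constant and every value of the volume parameter $V$. The limit is a non-Gaussian probability measure. No planar limit or genus expansion is used. We obtain the generating functional as an explicit Fredholm determinant and compute every connected function $G_{|a^1_1\dots a^1_{N_1}|\dots|a^B_1\dots a^B_{N_B}|}$, for finite and infinite $N$. Finally, we prove that the renormalized perturbation series is Borel summable, uniformly in $N$, and that its sum at weak coupling is the exact solution.

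## 1 Introduction

### 1.1 Overview

This paper has two aims. The first is to construct and solve the Φ³-Φ⁴ Hybrid-Matrix-Model with infinitely many degrees of freedom. The second is to recover this solution from perturbation theory.

Kanomata and Sako [14] studied the model at finite matrix size $N$. They expressed its partition function by an $N\times N$ determinant of Pearcey-type integrals and derived $G_{|a|}$, $G_{|ab|}$ and $G_{|a^1|\cdots|a^n|}$. They matched the one- and two-point functions with low orders of perturbation theory for $N\le2$. A quantum field theory requires the limit $N\to\infty$, in which already the one-loop terms diverge.

Such limits have mostly been studied for the Grosse-Wulkenhaar Φ⁴ model. In two dimensions, Wang [21] proved Borel summability, and Song, Weber and Wulkenhaar [20] constructed a measure for all positive couplings as a subsequential limit. In four dimensions the planar sector is solved [8, 11], while the construction of the full measure is stated as a conjecture in [20].

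The Φ³ model is the Kontsevich model [16]. Grosse and Steinacker [10] used this to renormalize it genus by genus, and found asymptotic freedom in six dimensions. Its multipoint functions were computed at each genus in [7, 9]. Its action is unbounded below for real coupling, so these results do not give a probability measure.

The hybrid model is a generalized Kontsevich model with quartic potential [1, 15]. Belliard, Charbonnier, Eynard and Garcia-Failde [2] proved that its formal genus expansion obeys topological recursion. Power counting for Feynman rules of the same form, with decaying potentials, was established in [12]. On the analytic side, Bertola and Cafasso [3] proved convergence of the cubic Kontsevich integral as $N\to\infty$, for special $N$-dependent complex eigenvalues.

For the hybrid model in spectral dimension at most four, we prove the following.

1. The renormalized field converges as $N\to\infty$ for all $\lambda,V>0$, without passing to a subsequence (Theorem 4.3). The limit is never Gaussian (Proposition 4.4).
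2. All connected multipoint functions are given by one formula, valid for $N\le\infty$ (Theorem 5.1).
3. The renormalized perturbation series is finite at every order and Borel summable to these functions (Theorem 6.1).

To our knowledge, this is the first construction of an interacting probability measure for a just-renormalizable matrix field theory on four-dimensional Moyal space at finite $V$. We make no claim about the pure Φ⁴ model or about reflection positivity.

Several ideas are taken from earlier work. Kharchev, Marshakov, Mironov and Morozov [15] showed formally that deforming the potential shifts the variables $\operatorname{tr}M^{-k}$. This is the algebraic reason for our counterterms, and a similar mechanism is used in [10]. Section 3 is a quartic counterpart of the method of [3], in which the external eigenvalues multiply the jumps of a Riemann-Hilbert problem by rational functions. The Stokes structure of Pearcey integrals is known [4], and (3.9) is a version of the Sato formula [17]. The main new steps are the cutoff-independent estimate of Section 4.1, the proof in Section 4.2 that the limiting determinant never vanishes, and the summability argument.

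Section 2 explains the counterterms at one loop. Section 3 turns the finite partition function into a Fredholm determinant, and Section 4 removes the cutoff. Section 5 computes the multipoint functions, and Section 6 compares them with perturbation theory. Three analytic lemmas are proved in the Appendix.

### 1.2 Setup of the Renormalized Φ³-Φ⁴ Hybrid-Matrix-Model

Let $0<E_0\le E_1\le\cdots$ and $m_n=\sqrt{E_{n-1}}$. Our only assumption is that the spectral dimension is at most four:

$$\#\{n:m_n\le r\}\le C_0r^4\qquad(r>0).\tag{1.1}$$

In particular $\sum m_n^{-5}<\infty$. The Moyal plane has eigenvalues $\mu^2/2+l/V$ for $l\ge0$. Four-dimensional Moyal space has eigenvalues $\mu^2/2+l/\sqrt V$ with multiplicity $l+1$. Both satisfy (1.1).

Put $M=\operatorname{diag}(m_1,\dots,m_N)$, $E=M^2$ and $p_k=\operatorname{tr}M^{-k}$. The action of [14], for a Hermitian $N\times N$ matrix $\Psi$, is

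$$S_{\lambda,\kappa}[\Psi]=V\operatorname{tr}\Big(E\Psi^2+\kappa\Psi+\tfrac12M\Psi M\Psi+\sqrt\lambda M\Psi^3+\tfrac\lambda4\Psi^4\Big).$$

Fix $\lambda,V>0$ and $\kappa\in\mathbb R$. Define the bare constants, the bare action and the renormalized field by

$$\frac1{\lambda_N}=\frac1\lambda+\frac{p_4}{3V},\qquad \kappa_N=\kappa\sqrt{\lambda_N/\lambda},\tag{1.2}$$

$$S_N[\Psi]=S_{\lambda_N,\kappa_N}[\Psi]-\operatorname{tr}\Big(\tfrac12\lambda_Np_2\Psi^2+\sqrt{\lambda_N}\,(p_1+p_2M)\Psi\Big),\tag{1.3}$$

$$\Phi=\sqrt{\lambda/\lambda_N}\;\Psi+\frac{\sqrt\lambda}{3V}(p_4M-2p_3).\tag{1.4}$$

The bare coupling is always positive. On four-dimensional Moyal space $1/\lambda_N=\frac16\log N+O(1)$, so the model is asymptotically free.

We write $\langle\cdot\rangle_N$ for the expectation in the probability measure proportional to $e^{-S_N}\mathcal D\Psi$, and set $\mathcal Z_N[J]=\langle e^{V\operatorname{tr}J\Phi}\rangle_N$. Throughout, $Q(x,y)=x^2+xy+y^2$, and the constants $c,C$ may change from line to line.

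## 2 Perturbation Theory of the Renormalized Model

This section defines the correlation functions and shows what the counterterms do at lowest order.

### 2.1 Cumulants

Let $\mathbb J_{a_1\dots a_n}=J_{a_1a_2}\cdots J_{a_na_1}$. As in [9, 14], the connected functions with $B$ boundaries are the coefficients in

$$\log\mathcal Z_N[J]=\sum_{B\ge1}\frac{V^{2-B}}{B!}\sum_{N_1,\dots,N_B\ge1}\ \sum_{a}G_{|a^1_1\dots a^1_{N_1}|\dots|a^B_1\dots a^B_{N_B}|}\prod_{i=1}^B\frac{\mathbb J_{a^i_1\dots a^i_{N_i}}}{N_i}.\tag{2.1}$$

For pairwise distinct indices, each $G$ is a multiple of a cumulant of $\Phi$. For repeated indices, several $G$ multiply the same monomial. Theorem 5.1 gives values for which (2.1) holds in all cases.

### 2.2 Counterterms at One Loop ($\kappa=0$)

Define

$$q(x)=x+\tfrac12x^2-\tfrac23x^3+\tfrac14x^4,\qquad \psi(x)=q(x)-\log(1+x+x^2).$$

Then $\psi'(x)=x^4(x-1)/(1+x+x^2)$, so $\psi(x)=O(x^5)$ at $0$. The unrenormalized one-loop value of $G_{|a|}$ from [14] can be written as

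$$-\frac{\sqrt\lambda}{3Vm_a^2}\sum_{n\le N}\frac{2m_a+m_n}{Q(m_a,m_n)}=\frac{\sqrt\lambda}V\Big(\Sigma_N(m_a)-\frac{p_1+p_2m_a-2p_3m_a^2+p_4m_a^3}{3m_a^2}\Big),$$

where

$$\Sigma_N(z)=\frac1{3z^2}\sum_{n\le N}\frac{\psi'(z/m_n)}{m_n}=\frac{z^2}3\sum_{n\le N}\frac{z-m_n}{m_n^4\,Q(z,m_n)}.\tag{2.2}$$

The linear term in (1.3) cancels $p_1$ and $p_2$. The shift in (1.4) cancels $p_3$ and $p_4$. The remaining sum $\Sigma_N$ converges. We shall see that no further counterterm is needed, at higher orders or beyond perturbation theory.

## 3 Exact Calculation of the Partition Function as a Fredholm Determinant

In this section we trade the $N\times N$ determinant of [14] for a determinant on a Hilbert space that does not depend on $N$.

For a real polynomial $\theta(\zeta)=\sum_{k=1}^4T_k\zeta^k$ with $T_4>0$ and a Hermitian matrix $A$, put

$$I_N(A)=\int\mathcal DY\,\exp\operatorname{tr}\Big(-\tfrac13T_4Y^4+T_2Y^2+T_1Y+A\big(T_3+\tfrac43T_4Y\big)\Big).$$

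Our model corresponds to

$$\theta=\theta_N:=t(\zeta)+\sum_{n\le N}q(\zeta/m_n),\qquad t(\zeta)=\frac{3V}{4\lambda}\zeta^4-\frac{V\kappa}{\sqrt\lambda}\zeta.\tag{3.1}$$

Indeed, with $Y=M+\sqrt{\lambda_N}\Psi$ we have $\frac43T_4=V/\lambda_N$, and the integrand of $I_N(M^3)$ is a constant multiple of $e^{-S_N}$. Equation (1.4) says that $T_3+\frac43T_4Y=\frac V\lambda(M+\sqrt\lambda\Phi)$. Hence

$$\mathcal Z_N[J]=e^{-\frac V{\sqrt\lambda}\operatorname{tr}JM}\,\frac{I_N(M^3+\sqrt\lambda J)}{I_N(M^3)}.\tag{3.2}$$

For the rest of this section $\theta$ is arbitrary.

### 3.1 Pearcey-Type Integrals in the Complex Plane

Let $\omega=e^{2\pi i/3}$. Let $\Gamma$ be the union of the eight outward rays

$$\arg\zeta=\frac{k\pi}2+\varepsilon\frac\pi{24},\qquad k\in\mathbb Z/4,\quad\varepsilon=\pm1.$$

On the ray $(k,\varepsilon)$ put $\sigma\zeta=\omega^\varepsilon\zeta$. Subscripts $+$ and $-$ denote boundary values from the counterclockwise and clockwise sides.

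The complement of $\Gamma$ consists of four *narrow* sectors with bisectors $k\pi/2$, and four *wide* sectors of opening $5\pi/12$ with bisectors $k\pi/2+\pi/4$. The set $\sigma\Gamma=e^{i\pi/4}\Gamma$ lies in the wide sectors. For $\zeta,\eta\in\Gamma$,

$$(\sigma\zeta)^4-\zeta^4=-\sqrt3\,|\zeta|^4,\qquad|\eta-\sigma\zeta|\ge\tfrac14(|\eta|+|\zeta|).\tag{3.3}$$

Write $e_k-e_l$ for a contour from $i^l\infty$ to $i^k\infty$. Put $\gamma(\zeta)=(-1)^k(e_k-e_{k+2})$ in the $k$-th narrow sector, and $\gamma(\zeta)=(-1)^k(e_k-e_{k+1})$ in the $k$-th wide sector. In particular $\gamma=\mathbb R$ for $\zeta>0$. With $c_\theta=\int_{\mathbb R}e^{-2T_4v^2+2T_2v}dv$, define

$$\phi_j(\zeta)=\frac{\zeta e^{-\theta(\zeta)}}{c_\theta}\int_{\gamma(\zeta)}y^j\exp\Big(-\tfrac13T_4y^4+T_2y^2+T_1y+\zeta^3\big(T_3+\tfrac43T_4y\big)\Big)dy.$$

On the ray $(k,+1)$ we have $\gamma_+-\gamma_-=(-1)^k(e_{k+2}-e_{k+1})$, and $\sigma\zeta$ lies in the wide sector $k+1$. On the ray $(k,-1)$ we have $\gamma_+-\gamma_-=(-1)^k(e_{k-1}-e_{k-2})$, and $\sigma\zeta$ lies in the wide sector $k-2$. In both cases $\gamma_+-\gamma_-=\varepsilon\gamma(\sigma\zeta)$. Therefore

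$$\phi_{j,+}(\zeta)-\phi_{j,-}(\zeta)=w_\theta(\zeta)\,\phi_j(\sigma\zeta),\qquad w_\theta(\zeta):=\varepsilon\omega^{-\varepsilon}e^{\theta(\sigma\zeta)-\theta(\zeta)}.\tag{3.4}$$

Next we find the behaviour at infinity. Substitute $y=\zeta x=\zeta+v/\zeta$, and let $h(x)=x^4/4-x+3/4$. Then

$$\phi_j(\zeta)=\frac{\zeta^j}{c_\theta}\int x^j\exp\Big(-\tfrac43T_4\zeta^4h(x)+2T_2v+\frac{T_2v^2}{\zeta^2}+\frac{T_1v}\zeta\Big)dv.$$

For $\varphi=\arg\zeta$, let $\mathcal L_\varphi$ be the steepest-descent curve through $x=1$, on which $e^{4i\varphi}h\ge0$. The other critical values are $h(\omega^{\pm1})=\frac{3\sqrt3}4e^{\mp i\pi/6}$. So $\mathcal L_\varphi$ is smooth and moves continuously as long as $\zeta\notin\Gamma$.

On a narrow bisector, $\mathcal L_\varphi$ is the real line. On a wide bisector it is the curve $(\operatorname{Im}x)^2=(\operatorname{Re}x)^2-1/\operatorname{Re}x$ with $\operatorname{Re}x\ge1$, whose asymptotic directions are $\pm\pi/4$. Thus $\zeta\mathcal L_\varphi$, oriented by $dv>0$ at the saddle, represents $\gamma(\zeta)$ throughout each sector. On a boundary ray we take the limiting curve from inside the sector, which may have a corner.

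Let $\zeta\to\infty$ in a closed sector with $\arg\zeta\to\varphi$, and integrate over the fixed curve $\mathcal L_\varphi$. On it $|h(x)|\ge c|x-1|^2$, so eventually $\operatorname{Re}(\zeta^4h)\ge c|v|^2$. Also $\zeta^4h\to\frac32v^2$ for fixed $v$. Dominated convergence gives

$$\phi_j(\zeta)=\zeta^j(1+o(1))\qquad(\zeta\to\infty).\tag{3.5}$$

By compactness of the set of directions, this holds uniformly in each closed sector.

### 3.2 An Integral Operator on $\Gamma$

For $\rho\in L^2(\Gamma,|d\zeta|)$ put

$$\hat\rho(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{\rho(\eta)\,d\eta}{\eta-\zeta},\qquad(\mathsf C\rho)(\zeta)=\hat\rho(\sigma\zeta).$$

By (3.3) and Hilbert's inequality, $\mathsf C$ is bounded on $L^2(\Gamma)$. Functions act as multiplication operators, and we write $\mathsf A_w=1-w\mathsf C$. Let $w_*$ be $w_\theta$ for $\theta=\frac34\zeta^4$, and let

$$\|f\|_\Gamma=\sup_\Gamma|f(\zeta)|\,(|\zeta|+|\zeta|^{-1}).$$

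The next two lemmas are proved in Appendices A.1 and A.2.

**Lemma 3.1.** *$\mathsf A_{w_\theta}$ is invertible for every $\theta$.*

**Lemma 3.2.** *(a) The trace norms of $f\mathsf C$ and $\mathsf Cf$ are at most $C\|f\|_\Gamma$.*

*(b) Let $u(\zeta)=(1-\zeta/x)/(1-\zeta/y)$ with $x,y>0$. Then $u\mathsf A_{w_*}u^{-1}\mathsf A_{w_*}^{-1}$ differs from $1$ by a trace class operator and has determinant $1$.*

We call $w$ a *weight* if $\|w-w_*\|_\Gamma<\infty$ and $|w|\le Ce^{-c|\zeta|^4}$ with $c>0$. For a weight define

$$\tau(w)=\det\big(\mathsf A_w\mathsf A_{w_*}^{-1}\big).\tag{3.6}$$

By the theory of trace class determinants [18], $\tau$ is continuous for $\|\cdot\|_\Gamma$. The operator $\mathsf A_w$ is Fredholm of index zero, and it is invertible exactly when $\tau(w)\ne0$.

For $z>0$ put

$$b_z(\zeta)=\frac{z-\sigma\zeta}{z-\zeta}.\tag{3.7}$$

On $\Gamma$ we have $|b_z^{\pm1}|\le C$ and $|b_z^{\pm1}-1|\le C|\zeta|/z$. So $wb_z^{\pm1}$ is a weight whenever $w$ is, and it tends to $w$ in $\|\cdot\|_\Gamma$ as $z\to\infty$.

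Let $w'=wb_x/b_y=w\,u(\sigma\zeta)/u(\zeta)$, with $u$ as in Lemma 3.2. The identity

$$\frac{u(\sigma\zeta)}{(\eta-\sigma\zeta)\,u(\eta)}=\frac1{\eta-\sigma\zeta}-\frac{y-x}{(y-\sigma\zeta)(\eta-x)}$$

shows that the conjugated operator is a rank-one perturbation of $\mathsf A_w$:

$$u\mathsf A_{w'}u^{-1}\rho=\mathsf A_w\rho+\hat\rho(x)\,\frac{(y-x)\,w}{y-\sigma\zeta}.\tag{3.8}$$

By Lemma 3.2(b), $\det(u\mathsf A_{w'}u^{-1}\mathsf A_{w_*}^{-1})=\tau(w')$. Suppose $\tau(w)\neq0$. Apply the rank-one determinant formula to (3.8), and let $y\to\infty$. The last fraction in (3.8) tends to $w$ in $L^2$, and we obtain

$$\tau(wb_x)=\tau(w)\big(1+\hat\rho(x)\big),\qquad\rho=\mathsf A_w^{-1}w.\tag{3.9}$$

### 3.3 The Determinant Formula

Let $A$ have distinct eigenvalues $z_1^3,\dots,z_N^3$ with $z_i>0$. The Harish-Chandra-Itzykson-Zuber formula [13], applied as in [14, Section 3], gives

$$I_N(A)=c\,\prod_i\frac{e^{\theta(z_i)}}{z_i}\;\frac{\det[\phi_{j-1}(z_i)]}{\prod_{i<j}(z_j^3-z_i^3)}=c'\,\frac{e^{\sum_i\theta(z_i)}}{\prod_{i,j}Q(z_i,z_j)^{1/2}}\;D(z_1,\dots,z_N).\tag{3.10}$$

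Here $c,c'>0$ do not depend on $A$, and

$$D(z_1,\dots,z_n)=\frac{\det[\phi_{j-1}(z_i)]_{i,j=1}^n}{\prod_{i<j}(z_j-z_i)},\qquad D(\emptyset)=1.$$

Applying (3.10) to $n\times n$ matrices with the same $\theta$ shows that $D(z_1,\dots,z_n)>0$ for every $n$.

Put $w^{(n)}=w_\theta b_{z_1}\cdots b_{z_n}$. We claim that $\tau(w^{(n)})=\tau(w_\theta)D(z_1,\dots,z_n)$. This is trivial for $n=0$. Assume it for $n$, so that $\tau(w^{(n)})\ne0$ by Lemma 3.1. Consider

$$f(\zeta)=D(z_1,\dots,z_n,\zeta)/D(z_1,\dots,z_n).$$

This is a linear combination of the $\phi_j(\zeta)$ divided by $\prod_i(\zeta-z_i)$, with removable singularities at the $z_i$. It is bounded and holomorphic off $\Gamma$, and it tends to $1$ at infinity by (3.5). By (3.4) its jump is $\rho=w^{(n)}f(\sigma\zeta)$.

Cauchy's formula in the eight sectors gives $f=1+\hat\rho$. Hence $\rho=w^{(n)}(1+\mathsf C\rho)$. Now (3.9) gives $\tau(w^{(n+1)})=\tau(w^{(n)})f(z_{n+1})$, which proves the claim. Coinciding eigenvalues follow by continuity. We have proved the following.

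**Theorem 3.3.** *If $A$ is positive definite with eigenvalues $z_1^3,\dots,z_N^3$, then*

$$I_N(A)=c\,\frac{e^{\sum_i\theta(z_i)}}{\prod_{i,j}Q(z_i,z_j)^{1/2}}\;\tau(w_\theta b_{z_1}\cdots b_{z_N}),$$

*with $c\ne0$ independent of $A$. In particular, this value of $\tau$ is not zero.*

## 4 The Limit $N\to\infty$

In this section we remove the cutoff. In Sections 4.1 and 4.2, the polynomial $t$ in (3.1) may be any real quartic with $t(0)=0$ and leading coefficient $t_4>0$.

Let $\mathcal E(x)=(1-x)e^{x+x^2/2+x^3/3+x^4/4}$ be the Weierstrass factor. For $N\le\infty$ define

$$\Omega_N(\zeta)=e^{t(\zeta)}\prod_{n\le N}\mathcal E(\zeta/m_n),\qquad w_N(\zeta)=\varepsilon\omega^{-\varepsilon}\frac{\Omega_N(\sigma\zeta)}{\Omega_N(\zeta)},\qquad\Theta_N(z)=t(z)+\sum_{n\le N}\psi(z/m_n).$$

The product and the sum converge locally uniformly, because $\sum m_n^{-5}<\infty$. Since $(\sigma\zeta)^3=\zeta^3$, for finite $N$ we have $w_N=w_{\theta_N}b_{m_1}\cdots b_{m_N}$. Thus the counterterms supply exactly the convergence factors of a Weierstrass product.

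For $z\in(0,\infty)^k$ put

$$\varrho_z=\prod_{i\le k}\frac{b_{z_i}}{b_{m_i}},\qquad H_N(z)=\prod_{i\le k}e^{\Theta_N(z_i)-\Theta_N(m_i)}\prod_{i,j\le k}\frac{Q(z_i,m_j)}{\sqrt{Q(z_i,z_j)\,Q(m_i,m_j)}}.$$

If $A$ has eigenvalues $z_1^3,\dots,z_k^3,m_{k+1}^3,\dots,m_N^3$, Theorem 3.3 gives

$$\frac{I_N(A)}{I_N(M^3)}=H_N(z)\,\frac{\tau(\varrho_zw_N)}{\tau(w_N)}.\tag{4.1}$$

Clearly $H_N\to H_\infty>0$. It remains to show that the determinants converge and that $\tau(w_\infty)\ne0$.

### 4.1 Convergence of the Weights

For $|\arg x|\ge\pi/72$,

$$\log|\mathcal E(x)|=\tfrac14\operatorname{Re}(x^4)\,\mathbf 1_{|x|\ge1}+O\big(\min(|x|^3,|x|^5)\big).\tag{4.2}$$

Put

$$\Lambda_N(r)=t_4+\frac14\sum_{n\le N,\ m_n\le r}m_n^{-4},\qquad L(r)=\sum_{n\ge1}m_n^{-4}\min\Big(\frac{m_n}r,\frac r{m_n}\Big).$$

By (1.1), the shell $2^jr<m_n\le2^{j+1}r$ contributes at most $C2^{-|j|}$ to $L(r)$. So $L$ is bounded. From (3.3) and (4.2), for $\zeta\in\Gamma$ and $r=|\zeta|$,

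$$\log|w_N(\zeta)|\le-\sqrt3\,\Lambda_N(r)\,r^4+C\big(1+r^2+r^4L(r)\big),\tag{4.3}$$

with $C$ independent of $N$. There are two cases.

- If $\sum m_n^{-4}<\infty$, then $L(r)\to0$ by dominated convergence, while $\Lambda_N\ge t_4$.
- If $\sum m_n^{-4}=\infty$, choose $N_0$ so that $\sqrt3\,(\Lambda_N(r)-t_4)\ge C\sup L$ for $N\ge N_0$ and $r\ge m_{N_0}$. For the finitely many $N<N_0$, use $|w_N|\le C|w_{\theta_N}|$ and $T_4\ge t_4$ in place of (4.3).

The second case is where asymptotic freedom enters. In both cases $|w_N|\le Ce^{-t_4r^4}$ uniformly in $N$.

On each ray, $w_N-w_\infty$ is holomorphic in a fixed disc around $0$ and vanishes at $0$. Hence $(w_N-w_\infty)/\zeta\to0$ uniformly on bounded parts of $\Gamma$. Together with the uniform decay, this gives the following.

**Proposition 4.1.** *We have $|w_N|\le Ce^{-t_4|\zeta|^4}$ uniformly in $N\le\infty$, and $\|w_N-w_\infty\|_\Gamma\to0$. Hence $\tau(\varrho_zw_N)\to\tau(\varrho_zw_\infty)$ for every $z$.*

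### 4.2 Nonvanishing of the Limiting Determinant

At strong coupling $w_\infty$ is not a small perturbation of a known weight. We first show that $\tau$ becomes nonzero after finitely many eigenvalues are moved. Positivity of the measure then lets us move them back. We need a uniqueness lemma, proved in Appendix A.3.

**Lemma 4.2.** *Let $\nu$ be a complex measure on $\Gamma'=\Gamma$ or $\Gamma'=\sigma\Gamma$, with $\int e^{c|\eta|^4}d|\nu|<\infty$ for some $c>0$. If $g(\zeta)=\int(\eta-\zeta)^{-1}d\nu(\eta)$ has arbitrarily large positive zeros, then $g=0$ in the four components of $\mathbb C\setminus\Gamma'$ of opening $5\pi/12$.*

*Step 1.* Among all weights $\varrho_zw_\infty$, with any $k\ge1$ and $z\in(0,\infty)^k$, choose one, $w$, for which $d=\dim\ker\mathsf A_w$ is smallest. Suppose $d>0$.

Take $\rho\ne0$ with $\rho=w\mathsf C\rho$. If $\hat\rho$ vanished in the wide sectors, then $\mathsf C\rho=0$ and so $\rho=0$. By Lemma 4.2, $\hat\rho(x)\ne0$ for all large $x>0$.

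Since the index is zero, there is a nonzero $\tilde\rho\in L^2(\Gamma)$ with $\int\tilde\rho\,\mathsf A_wf\,d\zeta=0$ for all $f$. This means that $\tilde\rho=g|_\Gamma$, where

$$g(\eta)=\frac1{2\pi i}\int_\Gamma\frac{\tilde\rho(\zeta)w(\zeta)\,d\zeta}{\eta-\sigma\zeta}.$$

The rays of $\Gamma$ lie in the wide components of $\mathbb C\setminus\sigma\Gamma$. By Lemma 4.2, $g(m_n)\ne0$ for some $n>k$.

Apply (3.8) with $y=m_n$ and a large $x\ne y$. The vector $(y-x)w/(y-\sigma\zeta)$ pairs with $\tilde\rho$ to $2\pi i(y-x)g(y)\ne0$, so it is not in the range of $\mathsf A_w$. The kernel of the operator (3.8) is therefore $\{f\in\ker\mathsf A_w:\hat f(x)=0\}$, which has dimension $d-1$.

But $wb_x/b_{m_n}$ is again of the form $\varrho_{z'}w_\infty$. This contradicts minimality. Hence $\tau(\varrho_{z^*}w_\infty)\ne0$ for some $k$ and some $z^*\in(0,\infty)^k$.

*Step 2.* Write $s_i=z_i^3$. By Hölder's inequality, $I_N(\operatorname{diag}(s_1,\dots,s_k,m_{k+1}^3,\dots,m_N^3))$ is log-convex in $s\in(0,\infty)^k$. By (4.1), so is $H_N(z)|\tau(\varrho_zw_N)|$. Its pointwise limit $F(s)=H_\infty(z)|\tau(\varrho_zw_\infty)|$ is finite and satisfies

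$$F(\vartheta s+(1-\vartheta)s')\le F(s)^\vartheta F(s')^{1-\vartheta}\qquad(0<\vartheta<1).$$

Take $s=(m_1^3,\dots,m_k^3)$. For small $\vartheta$ we can write $s^*=\vartheta s+(1-\vartheta)s'$ with $s'\in(0,\infty)^k$. Since $F(s^*)>0$, we get $F(s)>0$, that is,

$$\tau(w_\infty)\ne0.\tag{4.4}$$

### 4.3 The Limiting Measure

We return to the polynomial $t$ of (3.1). Put $R_N=w_N\mathsf C\,(1-w_N\mathsf C)^{-1}$ for $N\le\infty$. The ratio of determinants in (4.1) equals $\det(1-(\varrho_z-1)R_N)$.

Let $J$ be supported in the upper left $k\times k$ block, and let $M_k$ be that block of $M$. By (3.2), (4.1), Proposition 4.1 and (4.4), $\mathcal Z_N[J]$ has a finite limit whenever $M_k^3+\sqrt\lambda J>0$. These $J$ form an open convex neighbourhood of $0$.

Convergence of Laplace transforms on such a set implies convergence in law and of all moments, and the limit is the Laplace transform of the limiting law there [5]. The limiting laws for different $k$ are consistent. Kolmogorov's extension theorem now gives our main result.

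**Theorem 4.3.** *Assume (1.1), and let $\lambda,V>0$ and $\kappa\in\mathbb R$. There is a unique probability measure on infinite Hermitian matrices such that every finite block of the field (1.4) converges to the corresponding block, in law and with all moments.*

*Let $J$ be supported in the $k\times k$ block, and let $M_k^3+\sqrt\lambda J$ have positive eigenvalues $z_1^3,\dots,z_k^3$. Then for $k\le N\le\infty$,*

$$\mathcal Z_N[J]=e^{-\frac V{\sqrt\lambda}\operatorname{tr}JM}\;H_N(z)\;\det\big(1-(\varrho_z-1)R_N\big).\tag{4.5}$$

To see that the limit is interacting, let $J$ have the single entry $J_{aa}=j\to+\infty$, and put $z=(m_a^3+\sqrt\lambda j)^{1/3}$. The determinant in (4.5) tends to $\tau(w_\infty/b_{m_a})/\tau(w_\infty)$.

Now $w_\infty/b_{m_a}$ is the limiting weight for the sequence with $m_a$ deleted and with $t$ replaced by $t+\sum_{l=1}^4(\zeta/m_a)^l/l$. So this limit is nonzero by (4.4).

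For $x>0$, the function $\psi(x)$ obeys the same estimate as in (4.2). Hence $\Theta_\infty(z)=\Lambda_\infty(z)z^4+O(z+z^4L(z))$. In both cases of Section 4.1 we have $L=o(\Lambda_\infty)$. All other factors in (4.5) contribute $O(z^3)$ to the logarithm.

Finally, $\Lambda_\infty(z)=3V/(4\lambda_{n(z)})$ with $n(z)=\#\{n:m_n\le z\}$, and this is $O(\log z)$ by (1.1). We obtain the following.

**Proposition 4.4.** *For all $\lambda>0$ and all $a$,*

$$\log\big\langle e^{Vj\Phi_{aa}}\big\rangle_\infty\sim\frac{3V}{4\lambda_{n(z)}}\,z^4\qquad(j\to+\infty).$$

*This grows faster than $j$ and more slowly than $j^2$. Hence $\Phi_{aa}$ is neither constant nor Gaussian.*

## 5 Exact Calculation of All Multipoint Functions

In this section we expand (4.5) in $J$. The reduction of long boundaries to divided differences is known for Kontsevich-type models [2, 9]. Here it is applied to the exact solution.

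Let $f$ be holomorphic near the positive axis, and let $s_i$ be the eigenvalues of $M_k^3+\sqrt\lambda J$. For small $J$,

$$\nabla f:=\sum_{i\le k}\big(f(s_i)-f(m_i^3)\big)=\sum_{n\ge1}\frac{\lambda^{n/2}}n\sum_{a_1,\dots,a_n}f'[m_{a_1}^3,\dots,m_{a_n}^3]\;\mathbb J_{a_1\dots a_n}.\tag{5.1}$$

Here $g[x_1,\dots,x_n]=\frac1{2\pi i}\oint g(s)\prod_i(s-x_i)^{-1}ds$ is the divided difference, which is also defined for coinciding arguments. To prove (5.1), write

$$\nabla f=-\frac1{2\pi i}\oint f'(s)\log\det\big(1-\sqrt\lambda\,(s-M_k^3)^{-1}J\big)\,ds$$

and expand the logarithm.

From now on $z=s^{1/3}$, with $s$ in the sector $\mathcal S=\{|\arg s|<\pi/24\}$. By the definition of $H_N$,

$$\log H_N=\nabla\Theta_N-\tfrac12\nabla_1\nabla_2\log Q(z_1,z_2),\tag{5.2}$$

where $\nabla_i$ acts on the $i$-th variable.

For the determinant, let $\mathcal B$ be the Banach algebra of continuous functions on $\Gamma$ with norm $\sup|\delta(\zeta)|\max(1,|\zeta|^{-1})$. The inverses $(1-w_N\mathsf C)^{-1}$ exist for all $N\le\infty$ and converge in norm, so they are uniformly bounded. By Lemma 3.2(a) and Proposition 4.1, the trace norm of $\delta R_N$ is at most $C\|\delta\|_{\mathcal B}$, uniformly in $N$. Therefore

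$$\log\det\big(1-(e^\delta-1)R_N\big)=-\sum_{n\ge1}\frac1n\operatorname{Tr}\big((e^\delta-1)R_N\big)^n\tag{5.3}$$

is analytic near $0\in\mathcal B$.

In (4.5) we have $\delta=\nabla\log b_z$. The map $s\mapsto\log b_z$ is holomorphic from $\mathcal S$ to $\mathcal B$, with derivative

$$\chi_s(\zeta)=\frac1{3z^2}\Big(\frac1{z-\sigma\zeta}-\frac1{z-\zeta}\Big).$$

Write $\chi_P=\prod_{i\in P}\chi_{s_i}$. The $B$-th derivative of (5.3) at $0$, in the directions $\chi_{s_1},\dots,\chi_{s_B}$, is

$$U_B(s_1,\dots,s_B)=-\sum_{n=1}^B\frac1n\sum_{(P_1,\dots,P_n)}\operatorname{Tr}\big(\chi_{P_1}R_N\cdots\chi_{P_n}R_N\big).\tag{5.4}$$

The inner sum runs over ordered partitions of $\{1,\dots,B\}$ into nonempty sets. Adding the derivatives of the two terms of (5.2), we define

$$W_B=\delta_{B,1}\frac{\Theta_N'(z_1)}{3z_1^2}+\delta_{B,2}\frac{z_1^2+4z_1z_2+z_2^2}{9z_1^2z_2^2\,Q(z_1,z_2)^2}+U_B.\tag{5.5}$$

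Insert (5.1) into (5.2) and into the Taylor series of (5.3), and compare with (2.1). The result is as follows.

**Theorem 5.1.** *Let $N\le\infty$ and $\mathscr N=N_1+\dots+N_B$. For all $\lambda,V>0$ and $\kappa\in\mathbb R$,*

$$G_{|a^1_1\dots a^1_{N_1}|\dots|a^B_1\dots a^B_{N_B}|}=V^{B-2}\lambda^{\mathscr N/2}\oint\!\cdots\!\oint\frac{W_B(s_1,\dots,s_B)}{\prod_{i=1}^B\prod_{j=1}^{N_i}\big(s_i-m_{a^i_j}^3\big)}\prod_{i=1}^B\frac{ds_i}{2\pi i}\;-\;\delta_{\mathscr N,1}\frac{m_{a^1_1}}{\sqrt\lambda},$$

*where the contours lie in $\mathcal S$ and enclose the displayed poles.*

*Remark.* The same derivation gives all multipoint functions of the unrenormalized finite model of [14]. One replaces $q$ by $0$ in $\theta_N$ and $\psi$, and takes $w_N=w_t\,b_{m_1}\cdots b_{m_N}$.

The formula also controls large indices. For $s_i\in\mathcal S$ with $|s_i|\ge m_1^3/2$, the norms $\|\chi_{s_i}\|_{\mathcal B}$ are bounded, so $U_1$ and $W_2$ are bounded. Also $|\Theta_N'(z)|\le C|z|^4$ there. Hence $W_1=O(|s|^{2/3})$, and by Cauchy's estimate $W_1'$ is bounded on $[m_1^3,\infty)$. From (2.1),

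$$\langle|\Phi_{ab}|^2\rangle_N=\frac{G_{|ab|}}V+\delta_{ab}\Big(\frac{G_{|a|a|}}{V^2}+G_{|a|}^2\Big)\le C\big(1+\delta_{ab}E_{a-1}^2\big),$$

uniformly in $N\le\infty$. If $E_n$ grows polynomially, the entries of $\Phi$ are thus almost surely polynomially bounded. Such matrices are tempered distributions in the Moyal matrix basis [6].

**Corollary 5.2.** *On Moyal space of dimension $D=2$ or $D=4$, the limiting measure is supported on $\mathcal S'(\mathbb R^D)$.*

## 6 Perturbative Expansions from the Exact Solution and Borel Summability

In this section $\kappa=0$, $V$ is fixed and $\hbar=\lambda/V$. The first term of (5.5) is $z_1/\hbar+\Sigma_N(z_1)$, and the second does not depend on $\hbar$. So only $U_B$ has to be expanded. We keep the $s_i$ in a compact subset of $\mathcal S$. All constants are independent of $N\le\infty$.

### 6.1 Expansion of the Operators

Put $\alpha=\hbar^{1/4}$. Then

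$$w_N(\zeta)=w_*(\zeta/\alpha)\,d_N(\zeta),\qquad d_N(\zeta)=\prod_{n\le N}\frac{\mathcal E(\sigma\zeta/m_n)}{\mathcal E(\zeta/m_n)}.$$

Widen each ray of $\Gamma$ to a sector of half-opening $\pi/36$, keeping its value of $\varepsilon$. In these sectors $\operatorname{Re}((\sigma\zeta)^4-\zeta^4)\le0$. By (4.2) and the boundedness of $L$, we have $|d_N|\le e^{C_1|\zeta|^4}$ there, with $C_1$ depending only on the sequence $(m_n)$.

Let $F=d_N\chi_P$, where $P$ may be empty and $\chi_\emptyset=1$. In each sector $|F|\le Ce^{C_1|\zeta|^4}$. Moreover $F$ extends to a bounded holomorphic function on a fixed disc around $0$. Its Taylor coefficients $F_j$ depend on the ray only through $\varepsilon$. Using Cauchy's estimate for small $|\zeta|$ and termwise bounds for the remaining $\zeta$, we get

$$\Big|F(\zeta)-\sum_{j<n}F_j\zeta^j\Big|\le C^{n+1}|\zeta|^ne^{C_1|\zeta|^4}.\tag{6.1}$$

To reach complex $\hbar$ we introduce a dilation parameter $\beta$. For $\xi\in\Gamma$ put

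$$w_*^\beta(\xi)=\varepsilon\omega^{-\varepsilon}e^{-\frac{3\sqrt3}4\beta^4|\xi|^4},\qquad K_P(\alpha,\beta)=w_*^\beta(\xi)\,F(\alpha\beta\xi)\,\mathsf C,$$

on the domain

$$\tfrac12<|\beta|<2,\qquad|\arg\beta|<\tfrac\pi9,\qquad|\arg(\alpha\beta)|<\tfrac\pi{36},\qquad0<|\alpha|<\alpha_0.$$

Here $\operatorname{Re}\beta^4$ is bounded below by a positive constant. So for small $\alpha_0$, (6.1) and Lemma 3.2(a) give, in trace norm and for $n\ge1$,

$$\Big\|K_P-\sum_{j<n}\alpha^j\,w_*^\beta F_j(\beta\xi)^j\,\mathsf C\Big\|_1\le C^{n+1}(n!)^{1/4}|\alpha|^n.\tag{6.2}$$

The term $j=0$ is $w_*^\beta\mathsf C$ if $P=\emptyset$, and zero otherwise.

We next show that $1-w_*^\beta\mathsf C$ is invertible. The unitary dilations $\rho(\xi)\mapsto\sqrt r\rho(r\xi)$ commute with $\mathsf C$ and replace $\beta$ by $r\beta$. With Lemma 3.1 and the multiplicativity of determinants, this gives

$$\tau(w_*^{\beta\beta'})=\tau(w_*^\beta)\,\tau(w_*^{\beta'})\ne0\qquad(\beta,\beta'>0).$$

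So $\tau(w_*^\beta)$ is a power of $\beta$. It is holomorphic for $|\arg\beta|<\pi/8$, and therefore has no zero there. By compactness, the inverses are uniformly bounded on our range of $\beta$. After decreasing $\alpha_0$, the same holds for $(1-K_\emptyset)^{-1}$. The choice of $\alpha_0$ depends only on $(m_n)$.

Bounds of the form (6.2) are preserved by products and by uniformly bounded inverses. To see this, write $X=\sum_{j<n}X_j\alpha^j+\alpha^nX^{(n)}$. Then

$$(XY)^{(n)}=\sum_{j<n}X_jY^{(n-j)}+X^{(n)}Y.$$

Together with $j!\,(n-j)!\le n!$, this handles products. For $X=Y^{-1}$ the left side vanishes when $n\ge1$, and the identity bounds $X^{(n)}$ by induction on $n$.

### 6.2 Borel Summability

Replace each $\chi_PR_N$ in (5.4) by $K_P(1-K_\emptyset)^{-1}$, and call the result $\tilde U(\alpha,\beta)$. It is holomorphic, and it has an expansion in $\alpha$ with no constant term and with the remainder bound (6.2).

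By dilation invariance, $\tilde U$ is constant along radial segments in $\beta$. For fixed $\alpha$ the allowed $\beta$ form a connected set, so $\tilde U$ does not depend on $\beta$. For $\alpha>0$, dilation by $\alpha$ shows that $\tilde U=U_B$. Thus $U_B$ continues analytically to

$$|\arg\alpha|<\frac\pi9+\frac\pi{36}=\frac{5\pi}{36}.$$

The unitary map $\rho(\xi)\mapsto\rho(i\xi)$ commutes with $\mathsf C$ and with $w_*^\beta$. Conjugation by it multiplies the coefficient of $\alpha^j$ in $K_P$ by $i^j$. Traces are invariant, so only powers of $\alpha^4=\hbar$ occur in the expansion of $U_B$. Since $((4n)!)^{1/4}\le4^nn!$, we arrive at

$$\Big|U_B-\sum_{j=1}^{n-1}U_{B,j}\hbar^j\Big|\le C^{n+1}n!\,|\hbar|^n,\qquad|\arg\hbar|<\frac{5\pi}9,\quad|\hbar|<\hbar_0:=\alpha_0^4.\tag{6.3}$$

Each $U_{B,j}$ is a polynomial in finitely many Taylor coefficients of the functions $F$. It therefore converges as $N\to\infty$.

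The domain in (6.3) contains the disc $\operatorname{Re}\hbar^{-1}>\hbar_0^{-1}$. By the Watson-Nevanlinna theorem [19], a holomorphic function satisfying such bounds in this disc equals the Borel sum of its expansion there. The contour integrals of Theorem 5.1 preserve the bounds.

It remains to identify the series. For finite $N$, the function $\operatorname{tr}(Y^4/4-M^3Y)$ has the unique, nondegenerate minimum $Y=M$. By Laplace's method, the Feynman expansion of (1.2)–(1.4) is an asymptotic expansion of the cumulants. Asymptotic expansions are unique, so it is the series just obtained. This proves the following.

**Theorem 6.1.** *Assume (1.1) and $\kappa=0$. Every coefficient of the renormalized perturbation series of every cumulant has a finite limit as $N\to\infty$. There is $\hbar_0>0$, depending only on $(E_n)$, with the following property. For $0<\lambda/V<\hbar_0$ and all $N\le\infty$, each function $G$ of Theorem 5.1 is, up to an overall power of $\sqrt\lambda$, the Borel sum of its series in $\lambda/V$. The remainder bounds (6.3) are uniform in $N$.*

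Since $U_B=O(\lambda)$, the lowest orders can be read off from (5.5):

$$G_{|a|}=\frac{\sqrt\lambda}V\,\Sigma_N(m_a)+O(\lambda^{3/2}),$$

$$G_{|ab|}=\frac1{Q(m_a,m_b)}+\frac\lambda V\,\frac{\Sigma_N(m_a)-\Sigma_N(m_b)}{m_a^3-m_b^3}+O(\lambda^2),$$

$$G_{|a|b|}=\lambda\,\frac{m_a^2+4m_am_b+m_b^2}{9m_a^2m_b^2\,Q(m_a,m_b)^2}+O(\lambda^2).$$

The first line agrees with Section 2.2. The propagator in the second line and the whole third line agree with the diagrammatic results of [14].

## A Appendix

### A.1 Proof of Lemma 3.1

Write $w=w_\theta$ and $\boldsymbol\phi=(\phi_0,\phi_1,\phi_2)^T$. Let $\mathsf F(\zeta)$ be the matrix with columns $\boldsymbol\phi(\omega^l\zeta)/(\omega^l\zeta)$, for $l=0,1,2$. It is bounded near $0$.

The 24 rays of $\Gamma\cup\omega\Gamma\cup\omega^2\Gamma$ are distinct. By (3.4), across each of them one column of $\mathsf F$ changes by a multiple of another. So $\det\mathsf F$ is entire. By (3.5) it is the nonzero constant $\det[\omega^{l(j-1)}]_{j,l=0}^2$, and $\mathsf F^{-1}=O(1+|\zeta|)$.

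Let $\mathbf v$ be the first row of $\mathsf F^{-1}$. By Cramer's rule it involves only the columns $l=1,2$, so it is holomorphic across $\Gamma$.

For a sectionally holomorphic function $f$, the three equations

$$f(\omega^l\zeta)=\mathbf y(\zeta^3)\,\boldsymbol\phi(\omega^l\zeta),\qquad l=0,1,2,$$

determine a row vector $\mathbf y(s)$, and conversely. By (3.4), on $\Gamma$ we have $f_+-f_--wf(\sigma\zeta)=(\mathbf y_+-\mathbf y_-)\boldsymbol\phi_-$. Hence the following two conditions are equivalent.

1. $f$ has no jump on $\omega\Gamma\cup\omega^2\Gamma$, and $f_+-f_--wf(\sigma\zeta)=h$ on $\Gamma$.
2. $(\mathbf y_+-\mathbf y_-)(\zeta^3)=h(\zeta)\mathbf v(\zeta)/\zeta$ for $\zeta\in\Gamma$.

Note that $\zeta\mapsto\zeta^3$ maps $\Gamma$ bijectively onto eight rays.

Call an $L^2$ density on a finite union of rays *regular* if it extends holomorphically to a small sector around each ray, with the bound $C|\eta|^{-1/2}e^{-|\eta|}$. By rotating the rays of integration, its Cauchy transform is $O(|\zeta|^{-1/2})$ at $0$ and $O(|\zeta|^{-1})$ at infinity, uniformly up to the rays. Its boundary values are continuous away from $0$. They lie in $L^2$ by the $L^2$-boundedness of the Hilbert transform and Hilbert's inequality.

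For any $\rho\in L^2$, the Cauchy-Schwarz inequality bounds $w\mathsf C\rho$ near each ray by $C|\zeta|^{-1/2}e^{-c|\zeta|^4}$. So $w\mathsf C\rho$ is regular.

*Injectivity.* Let $\rho=w\mathsf C\rho$ and $f=\hat\rho$. Condition 1 holds with $h=0$, so $\mathbf y$ has no jumps. It is $O(|s|^{-1/2})$ at $0$ and $O(|s|^{-1/3})$ at infinity. By Liouville's theorem $\mathbf y=0$, and hence $\rho=0$.

*Surjectivity.* Given $h_0\in L^2$, put $h=w\mathsf Ch_0$. It suffices to solve $\mathsf A_w\rho=h$, because then $\mathsf A_w(h_0+\rho)=h_0$.

The function $h\mathbf v/\zeta$ is a regular density in the variable $s=\zeta^3$. Let $\mathbf y$ be its Cauchy transform, and put $f=\mathbf y(\zeta^3)\boldsymbol\phi(\zeta)$. Then condition 1 holds. Moreover $f=O(|\zeta|^{-1/2})$ at $0$ and $f=O(|\zeta|^{-1})$ at infinity.

The jump $\rho=h+wf(\sigma\zeta)$ lies in $L^2$, because $|wf(\sigma\zeta)|\le C|\zeta|\,|\mathbf y_+(\zeta^3)|$ and $|ds|=3|\zeta|^2|d\zeta|$. Cauchy's formula gives $f=\hat\rho$, so $\mathsf A_w\rho=h$. ∎

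### A.2 Proof of Lemma 3.2

(a) Cut each ray into the segments $(9/8)^j\le|\zeta|<(9/8)^{j+1}$, $j\in\mathbb Z$. On a segment with inner endpoint $\zeta_0$, expand

$$\frac1{\eta-\sigma\zeta}=\sum_{n\ge0}\frac{(\sigma\zeta-\sigma\zeta_0)^n}{(\eta-\sigma\zeta_0)^{n+1}}.$$

We have $|\zeta-\zeta_0|\le|\zeta_0|/8$. By (3.3), the $n$-th term is a rank-one operator of norm at most $C2^{-n}$, independently of $j$. So the trace norm of $f\mathsf C$ is at most $C$ times the sum over all segments of $\sup|f|$. This is at most $C\|f\|_\Gamma$. For $\mathsf Cf$, expand in $\eta$ instead.

(b) Write $\mathsf A=\mathsf A_{w_*}=1-K$ and $\ell=\log u$. On $\Gamma$ the function $\ell$ is bounded, and it is $O(|\zeta|)$ at $0$. By (a), $\ell K$ is trace class.

The operator $K\ell$ is also trace class. The parts of its kernel with $|\eta|\le1$ or $|\zeta|>\frac12$ are covered by (a). On the remaining part, $\sum_n(\sigma\zeta)^n\eta^{-n-1}$ converges in trace norm.

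Hence $X_\vartheta=e^{\vartheta\ell}\mathsf Ae^{-\vartheta\ell}\mathsf A^{-1}$ has a derivative that is continuous in trace norm, and $X_0=1$. With $R=K\mathsf A^{-1}=\mathsf A^{-1}K$,

$$\frac d{d\vartheta}\log\det X_\vartheta=\operatorname{Tr}\big([\ell,\mathsf A]\mathsf A^{-1}\big)=\operatorname{Tr}(R\ell)-\operatorname{Tr}(\ell R).$$

The operators $R\ell$ and $\ell R$ are trace class and have the same nonzero eigenvalues, with multiplicities. By Lidskii's theorem [18] their traces agree. So $\det X_1=1$. ∎

### A.3 Proof of Lemma 4.2

If the moments of $\nu$ of order less than $n$ vanish, then

$$\zeta^ng(\zeta)=\int\frac{\eta^n\,d\nu(\eta)}{\eta-\zeta}.\tag{A.1}$$

Consequently $\zeta^{n+1}g(\zeta)\to-\int\eta^nd\nu$ along the positive axis. The zeros of $g$ force this limit to be $0$. By induction, all moments vanish.

In a closed subsector of a component of $\mathbb C\setminus\Gamma'$ we have $|\eta-\zeta|\ge c'|\zeta|$. So (A.1) gives

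$$|\zeta|^{4j}\,|\zeta g(\zeta)|\le C\int|\eta|^{4j}d|\nu|\qquad(j\ge0).$$

Multiplying by $c^j/j!$ and summing yields $|\zeta g(\zeta)|\le Ce^{-c|\zeta|^4}$. By the Phragmén-Lindelöf principle, a holomorphic function with this decay in a sector of opening greater than $\pi/4$ is zero. Since $5\pi/12>\pi/4$, the lemma follows. ∎
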